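\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{Diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tp}{^{\top}}
\begin{document}
\begin{frontmatter}
\title{The number of short signed sums of Euclidean unit vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $n$ and $d\ge2$ have opposite parity. Zhao and Li proved that any $n$ unit vectors in $\R^d$ have a signed sum of length at most $\sqrt{d-1}$. We prove that at least $c_d2^{n/2}$ signings give such a sum. By a construction of Hollom and Sorkin this is sharp up to the constant, and it is new even in the plane. At every larger radius we show that the proportion of short signed sums is at least a constant times $n^{-d/2}$. This determines the order of magnitude in the reverse Littlewood--Offord problem for every dimension, radius and parity. The count rests on two extensions of the parity bound, one with a prescribed extra vector and one with a shortened vector.
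\end{abstract}
\end{frontmatter}

\section{Introduction}
For $V=[v_1,\ldots,v_n]\in\R^{d\times n}$, let $D(V)$ be the least value of $\norm{V\varepsilon}^2$ over $\varepsilon\in\{\pm1\}^n$. The reverse Littlewood--Offord problem concerns the number of short signed sums, and not only the shortest. It asks for the order of
\[
 \Phi_{d,\lambda}(n)=\inf_V\Pr\bigl(\norm{V\varepsilon}\le\lambda\bigr),
\]
where $\varepsilon$ is uniform and $V$ ranges over families of $n$ unit vectors. Beck \cite{beck} proved that
\begin{equation}\label{eq:beck}
 \Pr\bigl(\norm{V\varepsilon}\le\sqrt d\bigr)\ge c_d\,n^{-d/2}\qquad\text{whenever all }\norm{v_i}\le1 .
\end{equation}
This settles the case $n\equiv d\pmod2$, since odd numbers of copies of the coordinate vectors have no sum shorter than $\sqrt d$.

In opposite parity the critical radius is $\sqrt{d-1}$. Swanepoel \cite{swanepoel} proved $D(V)\le1$ for odd planar families, and He, Ju\v{s}kevi\v{c}ius, Narayanan and Spiro \cite{hjns} conjectured that $\Phi_{2,1}(n)\ge c/n$ for odd $n$. Hollom, Portier and Souza \cite{hps} disproved this. They also showed that $\Phi_{2,1}(n)\ge\frac14(0.525)^n$ and that $\Phi_{2,\lambda}(n)$ has order $1/n$ for each $\lambda>1$. Hollom and Sorkin \cite{hs} found odd planar families with probability $2^{-(n-1)/2}$ at radius one, and proved $D(V)\le d-\epsilon(d)$ for $d\ge3$. Recently Zhao and Li \cite[Theorem~1.1]{zl} proved that
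\begin{equation}\label{eq:zl}
 D(V)\le d-1\qquad\text{for unit vectors with }n\not\equiv d\pmod 2,
\end{equation}
as conjectured in \cite{hps}. This supplies one signing and its negative. They asked whether the probability at radius $\sqrt{d-1}$ can decay at a faster exponential rate than $2^{-n/2}$. We show that it cannot.

\begin{theorem}\label{th:main}
For every $d\ge2$ there is $c_d>0$ with the following property. If $n\not\equiv d\pmod2$ and $v_1,\ldots,v_n\in\R^d$ are unit vectors, then at least $c_d2^{n/2}$ vectors $\varepsilon\in\{\pm1\}^n$ satisfy
\[
 \Big\lVert\sum_{i=1}^n\varepsilon_iv_i\Big\rVert^2\le d-1 .
\]
\end{theorem}

\begin{theorem}\label{th:above}
If $d\ge2$, $\lambda>\sqrt{d-1}$ and $1\le n\not\equiv d\pmod2$, then $\Phi_{d,\lambda}(n)\ge c_{d,\lambda}\,n^{-d/2}$ for some $c_{d,\lambda}>0$.
\end{theorem}

Hence, for fixed $d\ge2$ and $\lambda$ and for large $n\not\equiv d\pmod2$,
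\[
 \Phi_{d,\lambda}(n)=
 \begin{cases}
 0 & \lambda<\sqrt{d-1},\\
 \Theta(2^{-n/2}) & \lambda=\sqrt{d-1},\\
 \Theta(n^{-d/2}) & \lambda>\sqrt{d-1}.
 \end{cases}
\]
For the first line take $e_1,\ldots,e_{d-1}$ and copies of $e_d$. For the upper bound in the second, append $e_3,\ldots,e_d$ to the planar family of \cite{hs} with $n-d+2$ vectors. The probability is then $2^{-(n-d+1)/2}$. For the upper bound in the third, take about $n/d$ copies of each $e_i$. Thus the double jump found in the plane in \cite{hps} occurs in every dimension $d\ge2$. In dimension one the sum is a simple random walk and there is no exponential regime. We do not determine the best value of $c_d$.

Theorem~\ref{th:main} is deduced from two extensions of \eqref{eq:zl}. Write $\dist(a,b)=\min_\pm\norm{a\pm b}$, which is a metric on vectors taken up to sign.

\begin{theorem}\label{th:ext}
Let $n>d\ge3$ and $n\not\equiv d\pmod2$, and let $v_1,\ldots,v_n\in\R^d$ be unit vectors.
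\begin{enumerate}
\item[\textup{(a)}] Suppose that $\norm T\le1$ and that no signed sum of $n-d+1$ of the $v_i$ is shorter than $T$. Then $\norm{V\varepsilon+T}^2\le d-1$ for some $\varepsilon\in\{\pm1\}^n$.
\item[\textup{(b)}] There is $\kappa_d>0$, depending only on $d$, such that $D([y,v_2,\ldots,v_n])\le d-1$ whenever
\[
 0\le1-\norm y^2\le\kappa_d\min_{i\ge2}\dist(y,v_i)^2 .
\]
\end{enumerate}
\end{theorem}

\subsection{Proof strategy}
We repeatedly remove a closest pair of vectors. Pairing was introduced to this problem in \cite{hjns}. We regard the last few pairs removed as part of a core of bounded size, and the others as a tail. Opposite signs within each tail pair give about $2^{n/2}$ small sums $T$. It suffices to complete a fixed proportion of them by signing the core. The bound \eqref{eq:zl} does not do this, since the core may have nothing to spare.

Suppose that short sums are scarce. Theorem~\ref{th:ext}(a) then shows that the core consists of $d-1$ almost orthonormal vectors and a set with a small signed sum. This forces each new pair to lie near an older vector, and only boundedly many pairs can occur at each scale. Next we add $T$ to a nearby vector of the core and apply Theorem~\ref{th:ext}(b). This shows that no nearby vector is isolated. The number of pairs must therefore triple whenever the number of scales doubles, which is a contradiction.

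Theorem~\ref{th:ext} is proved by the cube-section method of Zhao and Li. We start their compression with a prescribed block and allow short columns. Their intermediate statements assume unit columns and no prescribed block, so we repeat the arguments that we need. Section~\ref{sec:faces} is theirs, and Section~\ref{sec:rank} begins with their rank bound, extended to short columns. The count occupies Sections~\ref{sec:pairs} and~\ref{sec:growth}. Section~\ref{sec:above} derives Theorem~\ref{th:above} from \eqref{eq:zl} and a Fourier estimate.

\subsection{Compression with a prescribed block}
Put $L=d-1$. A \emph{word} is a signed sum of a set of columns, and it is \emph{even} if that set has even size. For a matrix $W$ with $m$ columns, let $K(W)=\{x\in[-1,1]^m:Wx=0\}$. A coordinate of $x$ is \emph{saturated} if it equals $\pm1$ and \emph{free} otherwise. The \emph{pattern} $s(x)$ is obtained by setting the free coordinates to zero, and $Ws(x)$ is the \emph{saturated word}.

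\begin{lemma}[{\cite[Lemma~1.2]{zl}}]\label{lem:round}
Let $d\ge3$, let $W$ have columns $w_i\in\R^d$ of norm at most one, and suppose $D(W)>L$. Then $K(W)$ is simple. At a vertex $x$ with set $F$ of free coordinates, the columns indexed by $F$ form a basis of $\R^d$, and
\begin{equation}\label{eq:round}
 \norm{Ws(x)}^2+\sum_{i\in F}(1-\norm{w_i}^2)<1,\qquad
 \sum_{i\in I}|x_i|<1\quad(I\subseteq F,\ |I|\le5).
\end{equation}
\end{lemma}

We also use the following identity. If $G$ is symmetric with diagonal part $\diag G$, and the signs $\varepsilon_i$ are fair and four-wise independent, then
\begin{equation}\label{eq:moment}
 \E\bigl[(\varepsilon\tp G\varepsilon-t)\,\varepsilon\varepsilon\tp\bigr]=2(G-\diag G)+(\tr G-t)I .
\end{equation}

We prove both parts of Theorem~\ref{th:ext} together. In (a) let $W=V$. In (b) let $W=[y,v_2,\ldots,v_n]$ and $T=0$, and take $\kappa_d\le1/4$. In either case the columns of $W$ have norms in $(1/2,1]$, and no word on $n-d+1$ of them is shorter than $T$. Until the end of Section~\ref{sec:rank} we suppose that $D([W,T])>L$.

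Begin with the block $E_0=T$ and with $S=\norm T^2$ and $r=n-d$. Choose a shortest nonempty even word on fewer than $r$ of the remaining columns. If one exists and its squared norm is at most $1-S$, make it the next block. Then add its squared norm to $S$, delete its columns, subtract their number from $r$, and repeat. We finish with blocks $E_0,\ldots,E_j$ and a matrix $A$ of $d+r$ remaining columns, where $r$ is odd and positive. The matrix $\widehat A=[A,E_0,\ldots,E_j]$ satisfies $D(\widehat A)>L$. Put $R=\sqrt{1-S}$ and $K=K(A)$.

\begin{prop}[The terminal section]\label{prop:term}
The polytope $K$ has dimension $r$, and the following hold.
\begin{enumerate}
\item[\textup{(K1)}] Each vertex has exactly $r$ saturated coordinates, so $K$ is simple.
\item[\textup{(K2)}] At a vertex, any set of at most five free coordinates has $\ell_1$ norm less than one.
\item[\textup{(K3)}] At a vertex $x$ we have $\norm{As(x)+\sum_b\theta_bE_b}<1$ for all signs $\theta_b$, and $\norm{As(x)}<R$.
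\item[\textup{(K4)}] Nonempty even words on fewer than $r$ columns of $A$ are longer than $R$.
\end{enumerate}
\end{prop}
\begin{proof}
We follow \cite[Proposition~1.3]{zl}. The new case is $i=0$ below. Apply Lemma~\ref{lem:round} to $\widehat A$. Since $S\le1$, the first bound in \eqref{eq:round} allows at most one free block at a vertex. If a block is saturated at all vertices, then the edge of $K(\widehat A)$ along which it is released ends at its opposite sign. Such a block can therefore be flipped without changing the rest of the pattern.

Suppose some block is free at a vertex, and let $E_i$ be the first such block. At that vertex the other free columns are $d-1$ columns of $A$. Let $Y$ be the part of the saturated word formed by the columns of $A$ and the blocks after $E_i$. Flipping the earlier blocks and using \eqref{eq:round} gives $\norm{Y+\sum_{b<i}\theta_bE_b}<\norm{E_i}$ for all signs $\theta_b$. Hence $\norm Y<\norm{E_i}$. If $i=0$, then $Y$ is a word on $n-d+1$ columns of $W$ that is shorter than $T$, contrary to assumption. If $i\ge1$, let $r'$ be the value of $r$ when $E_i$ was chosen, and let $E_i$ use $h$ columns. Then $Y$ uses $r'+1-h$ of the columns available at that time. This number is even, positive and less than $r'$, contrary to the choice of $E_i$. So no block is free at any vertex.

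Let $x$ be a vertex of $K$, and consider the face of $K(\widehat A)$ that has the saturated values of $x$. It contains $(x,0)$. Each of its vertices has $d$ free coordinates, all of them free in $x$. The free columns of $x$ are independent, so these free sets coincide. This gives (K1) and the dimension of $K$, and (K2) follows by convexity. Flipping blocks gives the first bound in (K3), and averaging its square over $\theta$ gives the second. The stopping rule gives (K4).
\end{proof}

\section{Faces of the terminal section}\label{sec:faces}
This section gives the argument of \cite[Sections~2 and~3]{zl}. It uses only (K1)--(K4) and the fact that the columns are longer than $1/2$.

A \emph{wall} is a hyperplane $x_i=\pm1$, and $i$ is its \emph{axis}. By simplicity, a wall through a vertex of a face either contains that face or cuts out a facet of it. The \emph{dual sphere} of a face is the simplicial complex whose vertices are its facets and whose maximal simplices correspond to its vertices. In a dual sphere, a maximal simplex is \emph{invisible} from $v$ if it contains neither $v$ nor a neighbor of $v$.

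\begin{prop}\label{prop:faces}
Suppose $r\ge3$. Then $r=3$. Moreover, after negating some columns, six columns of $A$ can be indexed by $\{\infty\}\cup\mathbb Z/5$ so that
\begin{equation}\label{eq:patterns}
 e_\infty+e_i+e_{i+1},\qquad e_i+e_{i+1}-e_{i+3}\qquad(i\in\mathbb Z/5)
\end{equation}
are patterns of vertices of $K$.
\end{prop}
\begin{proof}
\emph{Step 1: two basic facts.} Vertices that saturate the same axes have equal or opposite patterns. Otherwise, as $r$ is odd, we may negate one vertex so that the patterns differ in a positive even number of places. Half the difference of the two saturated words then contradicts (K3) and (K4).

Next, suppose a face $P$ has vertices $x^1,\ldots,x^h$ with $h\le6$, and that among distinct axes $i_1,\ldots,i_h$ the vertex $x^a$ saturates only $i_a$. By (K2) the matrix $(x^a_{i_b})$ is strictly diagonally dominant. Its rows lie in an affine image of $P$, so
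\begin{equation}\label{eq:private}
 h\le\dim P+1 .
\end{equation}

\emph{Step 2: parallel faces.} Let $P_1,P_2$ be faces of dimension one or two, both parallel to $w\ne0$. We claim that some axis carries a facet of each. Suppose not. In $P_1$ choose a vertex $x$, a facet $G\not\ni x$ and a point $y\in G$ with $y-x=\mu w$. An edge parallel to $w$ provides these. If there is no such edge, use a vertex whose line in direction $w$ enters the interior of the polygon. Let $I_1$ consist of the axes of $G$ and of the facets through $x$. Define $I_2$ in the same way from $P_2$. The union $I=I_1\cup I_2$ is disjoint and has at most six elements.

Write $y=\sum\alpha_ay^a$ as a convex combination of vertices of $G$, and put $u=\sum\alpha_a(s(y^a)-s(x))_I$. Then $u$ vanishes on $I_2$. Each $y^a$ lies on $G$ and misses a facet through $x$, so $\norm{(s(y^a)-s(x))_{I_1}}_1\ge2$. In no coordinate do these differences take both signs. Thus $\norm u_1\ge2$. Each of $x$ and the $y^a$ has at most five free coordinates in $I$, so (K2) gives $\norm{\mu w_I-u}_1<2\le\norm u_1$. It follows that $\norm{w_{I_2}}_1<\norm{w_{I_1}}_1$. By symmetry the reverse inequality also holds, which proves the claim.

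We deduce the following rule.
\begin{quote}
$(*)$ If two vertices saturate at least $r-1$ common axes, their signs on these axes agree everywhere or disagree everywhere.
\end{quote}
Indeed, fixing the signs of either vertex on $r-1$ common axes gives an edge, and the two edges are parallel. By the claim they have endpoints that saturate the same axes, and Step~1 applies.

\emph{Step 3: two-faces.} The edges of a two-face have distinct axes, by $(*)$ and $r-2>0$. There are at most five edges. Otherwise number them cyclically. Each of the edges $1,2,4,5$ has an endpoint on none of the other three, contrary to \eqref{eq:private}.

\emph{Step 4: the case $r=3$.} By central symmetry, the dual sphere of $K$ has $2m$ vertices on $m\ge3$ axes, and hence $6m-6$ edges. Degrees are at most five by Step~3, so $m\le6$. Each pair of axes carries at most two edges by $(*)$, so $m\ge6$. The sphere is thus a five-regular triangulation, which is the icosahedron. Opposite walls are nonadjacent and have no common neighbor by Step~3, so they are antipodal. Label one wall $\infty$ and its neighbors $0,\ldots,4$ in cyclic order, and negate columns to make these six walls positive. The edge $\{i,i+1\}$ lies in one triangle with $\infty$ and in one with the antipode of $i+3$. This gives \eqref{eq:patterns}.

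\emph{Step 5: three-faces.} From now on suppose $r\ge5$. Two disjoint facets of a three-face are parallel to a common vector, so by Step~2 each has an edge on some axis $i$. If the two facets had the same axis, endpoints of these edges would violate $(*)$. So the facets of a three-face have distinct axes, and two disjoint facets both meet the facet on axis $i$.

Let $\Delta$ be the dual sphere of a three-face, with $m$ vertices. Its degrees are at most five and sum to $6m-12$. So it has at most four vertices of degree three, and four only if it is the boundary of a tetrahedron. If $w\ne v$ is not adjacent to $v$, then both lie in the link of a common neighbor, which is a cycle of length at most five. Hence $w$ forms a triangle with two neighbors of $v$. Four such vertices $w$, together with $v$, would violate \eqref{eq:private}. Thus each vertex has at most three non-neighbors. This gives $m(m-4)\le6m-12$, so $m\le8$.

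The graph of $\Delta$ has no induced pair of disjoint edges. Suppose it has. Let the dual vertex $a$ be the wall $x_{i_a}=\sigma_a$, and put $c_a=1$ on the four endpoints and $c_a=-1$ elsewhere. By (K2) and $m-3\le5$, the function $\sum c_a\sigma_ax_{i_a}$ is positive at a vertex of the three-face exactly when the corresponding triangle contains one of the two edges. The vertices of a polytope at which a linear function is positive span a connected graph. But a triangle on one of the two edges cannot share a side with a triangle on the other.

Now let a triangle of $\Delta$ be invisible from $v$. It consists of all the non-neighbors of $v$, so it is unique and $m=\deg v+4$. By the last paragraph, each neighbor of $v$ is adjacent to at least two of its vertices. Counting edges gives $4\deg v+3\le3m-6$. Hence $\deg v=3$ and $m=7$.

\emph{Step 6: higher faces.} We show that the dual sphere of a face of dimension at least four has no invisible maximal simplex. Suppose one is invisible from $v$. Let $\mathcal B$ be the set of ridges lying in exactly one maximal simplex invisible from $v$. It is a nonzero cycle modulo two. The other maximal simplex on $\tau\in\mathcal B$ is $\tau\cup\{a\}$, with $a$ adjacent to $v$. Then $\tau$ is invisible from $v$ in the link of $a$, which is the dual sphere of a facet. By induction it suffices to treat four-faces.

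In that case Step~5 shows that $\tau\mapsto a$ is injective, and that $v$ has degree three in the link of $a$. So $a$ has degree three in the link of $v$, and $|\mathcal B|\le4$. A nonzero cycle of triangles has at least four members, with equality only for the boundary of a tetrahedron. Thus $\mathcal B$ and the link of $v$ are both such boundaries. Name their vertices $b_1,\ldots,b_4$ and $a_1,\ldots,a_4$ so that $a_i$ forms a maximal simplex with the three $b_l$, $l\ne i$. The link of $a_i$ has seven vertices, which must be $v$ and the $a_l,b_l$ with $l\ne i$. The triangle $\{a_l:l\ne i\}$ therefore extends, on the side away from $v$, by $a_i$ or by $b_i$. Extension by $a_i$ would close up the boundary of a four-simplex, which would be the whole sphere. So it extends by $b_i$.

Hence each choice of $a_i$ or $b_i$ for $i=1,\ldots,4$, with an odd number of $a$'s, gives a vertex of the face. For a uniformly random one of these eight vertices, the four choices are pairwise independent and fair. Let $\alpha_i,\beta_i$ be the signed columns of the walls $a_i,b_i$. The saturated word has mean square norm at least $\frac14\sum_i\norm{\alpha_i-\beta_i}^2$. Each $\alpha_i-\beta_i$ is a word on two columns or twice a column, so it is longer than $R$. This contradicts (K3).

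Finally take two opposite facets of $K$. Suppose both walls cut out facets of a face of dimension at least four. They are nonadjacent in its dual sphere. A maximal simplex through one is not invisible from the other, so they have a common neighbor. That neighbor is a smaller face in which both walls again cut out facets. We eventually reach a three-face with two facets on one axis, contrary to Step~5.
\end{proof}

\section{Short columns in dimensions three and one}\label{sec:rank}
It remains to exclude $r=3$ and to analyze $r=1$. The next proof is that of \cite[Section~4]{zl}, with additional terms for short columns.

\begin{lemma}[The rank bound]\label{lem:rank}
We have $r\ne3$.
\end{lemma}
\begin{proof}
Suppose $r=3$. Let $U$ consist of the six columns in Proposition~\ref{prop:faces}. Put $z=\sum_bE_b$ and $q=\norm z^2$. Let $Z$ consist of the other $d-3$ columns of $A$ followed by $z$, and put $G=Z\tp Z$. Then
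\[
 \diag G=I-\Lambda-(1-q)gg\tp ,
\]
where $g$ is the last coordinate vector and $\Lambda\succeq0$ is the diagonal matrix of the deficits $1-\norm\cdot^2$ of those $d-3$ columns. Put $\eta=\tr\Lambda$.

Let $\Sigma$ be the symmetric $6\times6$ matrix with zero diagonal, $\Sigma_{\infty,i}=\Sigma_{i,i+1}=1$ and $\Sigma_{i,i+2}=-1$. One checks that $\Sigma^2=5I$. Set
\[
 H=\Sigma+I,\quad B=HU\tp UH,\quad X_j=Z\tp UHe_j,\quad
 \delta_j=B_{jj}+q-\eta-2,\quad \hat\delta=\sum_j\delta_j .
\]
Each $He_j$ is a sign vector. So $D(\widehat A)>L$ gives $\tau\tp G\tau-\tr G+\delta_j>2|\ip{X_j}\tau|$ for all sign vectors $\tau$. We average over $\tau$ and use Szarek's inequality $\E|\ip X\tau|\ge\norm X/\sqrt2$ \cite{sz}. We also average over $j$ and use \eqref{eq:moment}. These give
\begin{equation}\label{eq:trail}
 \delta_j>\sqrt2\,\norm{X_j},\qquad G\succeq\diag G-\tfrac1{12}\hat\delta I .
\end{equation}

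Let $a$ range over the six vectors $e_j$ and the ten patterns \eqref{eq:patterns}, and put $u_a=(\Sigma-I)a$. For $a=e_\infty$, $e_0$, $e_\infty+e_0+e_1$ and $e_0+e_1-e_3$, the vectors $u_a$ are
\[
 ({-}{+}{+}{+}{+}{+}),\quad({+}{-}{+}{-}{-}{+}),\quad({+}{+}{+}{+}{-}{+}),\quad({+}{+}{+}{-}{-}{-})
\]
in the order $\infty,0,\ldots,4$. By rotation and the invertibility of $\Sigma-I$, the vectors $\pm u_a$ are exactly the $32$ sign vectors with product $-1$. Their coordinates are five-wise independent. In particular $\sum_au_au_a\tp=16I$, to which the ten patterns contribute $16I-(\Sigma-I)^2=10I+2\Sigma$.

Put $p_a=1-\norm{Ua}^2$ for $a=e_j$ and $p_a=1-q-\norm{Ua}^2$ for the patterns, and let $\hat p=\sum_ap_a$. All $p_a$ are nonnegative, by (K3) with the block signs all positive and all negative. Since $u_a\tp Bu_a=16\norm{Ua}^2$, the identity \eqref{eq:moment} gives
\[
 2(B-\diag B)+(\tr B-16)I=-q(10I+2\Sigma)-\sum_ap_au_au_a\tp .
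\]
Reading off the diagonal and then solving for $B$, we obtain
\begin{gather}
 \hat p+\hat\delta+6\eta=4(1-q),\label{eq:weights}\\
 B=q(I-\Sigma)+4\eta I+\sum_a\frac{p_a}4(4I-2u_au_a\tp)+\sum_j\frac{\delta_j}4(2I+4e_je_j\tp).\label{eq:B}
\end{gather}
Hence $0\preceq B\preceq q(I-\Sigma)+6(1-q)I$, so $q\le6/(5+\sqrt5)$. This implies $8q-4\le(1+\sqrt5)q$.

Let $Y=[UH,2Z]$, and define
\begin{gather*}
 Q=q(I-\Sigma)\oplus\bigl(4qI-4(1-q)gg\tp\bigr),\qquad M_a=(4I-2u_au_a\tp)\oplus4I,\\
 N_j=\begin{pmatrix}2I+4e_je_j\tp&8e_jX_j\tp/\delta_j\\ 8X_je_j\tp/\delta_j&2I\end{pmatrix}.
\end{gather*}
We claim that
\[
 Y\tp Y\succeq Q+2\eta I+\tfrac14\sum_ap_aM_a+\tfrac14\sum_j\delta_jN_j .
\]
The off-diagonal blocks agree, and the first diagonal blocks differ by $2\eta I$. By \eqref{eq:weights} the second diagonal block on the right is $(4-4\eta-\hat\delta/2)I-4(1-q)gg\tp$. This is at most $4G$ by \eqref{eq:trail}, which proves the claim.

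Let $s_4$ denote the sum of the four smallest eigenvalues. It is monotone and superadditive by Ky Fan's principle \cite{fan}. We have $s_4(Q)=8q-4+3(1-\sqrt5)q$ and $s_4(M_a)=4$. The matrix $N_j$ equals $2I$ on the orthogonal complement of a plane. On that plane it has diagonal entries $6,2$ and an off-diagonal entry whose square is less than $32$. Its eigenvalues there thus lie in $(-2,2]$ and $[6,\infty)$, so $s_4(N_j)>4$. Therefore
\[
 s_4(Y\tp Y)>s_4(Q)+8\eta+\hat p+\hat\delta=(7-3\sqrt5)q+2\eta\ge0 .
\]
But $Y$ has $d$ rows and $d+4$ columns, so $s_4(Y\tp Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ext}]
Proposition~\ref{prop:faces} and Lemma~\ref{lem:rank} give $r=1$. By (K3), the saturated column at a vertex of $K$ has squared norm less than $1-S$. This is impossible in (a). So $D([V,T])\le L$ there, and negating all signs if necessary gives $T$ the positive sign.

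In (b) the saturated column must be $y$, and $\eta:=1-\norm y^2>S$. After negating and reordering the other columns, we have $A=[y,a_1,\ldots,a_d]$ and $y=\sum x_ia_i$ with $x_1\ge\cdots\ge x_d\ge0$. By (K2), $x_3<1/3$. Averaging over the block signs gives $D(A)>L-S$. Hence
\[
 f(\varepsilon)=\norm{A\varepsilon}^2-L+\eta>0\qquad\text{for all }\varepsilon=(\varepsilon_0,\ldots,\varepsilon_d).
\]
Evaluating \eqref{eq:moment} on the kernel vector $\xi=(1,-x_1,\ldots,-x_d)$ gives
\[
 \E\bigl[f(\varepsilon)\ip\xi\varepsilon^2\bigr]=-2(1-\eta+\norm x^2)+2(1+\norm x^2)=2\eta .
\]
Restrict to the subcube $\varepsilon_0=1$, $\varepsilon_1=-1$. If at most two of $\varepsilon_2,\ldots,\varepsilon_d$ are positive, then $\ip\xi\varepsilon\ge1+x_1-x_2-x_3\ge2/3$. At these points $0<f\le2^{d+4}\eta$. A polynomial of degree two on a cube is determined linearly by its values on a Hamming ball of radius two. So the mean of $f$ on the subcube is at most $C\eta$, where $C$ depends only on $d$. This mean is $\norm{y-a_1}^2+\eta$. Thus $\dist(y,a_1)^2\le C\eta$ with $\eta>0$, a contradiction if $\kappa_d<1/C$.
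\end{proof}

\section{Closest pairs when short sums are scarce}\label{sec:pairs}
Let $V$ consist of $n=d-1+2J$ unit vectors. Remove a closest pair for $\dist$, and repeat until $d-1$ vectors remain. Number the pairs $1,\ldots,J$ in the reverse order of removal. Negate vectors so that pair $j$ is $u_j,u_j'$ with
\[
 w_j=u_j-u_j',\qquad\rho_j=\norm{w_j}=\dist(u_j,u_j').
\]
We call $\rho_j$ the \emph{length} of the pair. Let $V_k$ consist of the $d-1$ remaining vectors and the first $k$ pairs. Distinct members of $V_k$ are at distance at least $\rho_k$. Hence $\rho_1\ge\rho_2\ge\cdots$, and $\rho_k\to0$ as $k\to\infty$, uniformly in $V$. All distances between members of $V$ are measured by $\dist$.

Call a signing of $V$ \emph{good} if its sum has squared norm at most $L$. In this section and the next, $d\ge3$, and the constants $c,C,C_i,\delta_0,M$ depend only on $d$. We choose a large integer $k_0$, then a larger integer $k_1$, and then a small $\gamma\le2^{-k_1-3}$, all depending only on $d$. Suppose for a contradiction that
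\begin{equation}\label{eq:few}
 V\text{ has fewer than }\gamma2^J\text{ good signings.}
\end{equation}
By \eqref{eq:zl} there is at least one, so a small $\gamma$ forces $n$ to be as large as we wish in terms of $k_1$. Also $\rho_{k_1}>0$. Otherwise the pairs from $k_1$ onwards cancel, and \eqref{eq:zl} for $V_{k_1-1}$ contradicts \eqref{eq:few}.

Fix $k$ with $k_0<k\le k_1$ and write $\rho=\rho_k$. The \emph{core} is $V_{k-1}$, and the \emph{tail} consists of the pairs $j\ge k$. Call $\delta\ge\rho$ \emph{adequate} if the tail has at least $\gamma2^J$ signings whose sums have norm at most $\delta$, and if this remains true when any one pair is deleted.

\begin{lemma}[A common normal]\label{lem:normal}
There is $\delta_0>0$ such that, for each adequate $\delta\le\delta_0$, some orthonormal basis $e_1,\ldots,e_{d-1},t$ has the following properties. Here $P$ is the orthogonal projection onto $t^\perp$.
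\begin{enumerate}
\item[\textup{(i)}] Each $e_i$ is within $C\delta^2$ of a member of the core.
\item[\textup{(ii)}] $\norm{Pw_j}\le C\delta^2$ for all $j\ge k$.
\item[\textup{(iii)}] $\min_i\dist(Pv,e_i)\le C(\ip vt^2+\delta^2)$ for all $v\in V$.
\item[\textup{(iv)}] A signing of the tail extends to a good signing if its sum $T$ satisfies $\norm T\le2\delta$ and $\norm{PT}\ge C_1\delta^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
First, every signed sum $X$ of the core, or of the core and one tail pair, satisfies
\begin{equation}\label{eq:noslack}
 \norm X^2>L-\delta^2 .
\end{equation}
Otherwise, for each sum $T$ of the other vectors with $\norm T\le\delta$, one of $T\pm X$ would have squared norm at most $L$. This contradicts \eqref{eq:few}.

Second, by \eqref{eq:few} some tail sum of norm at most $\delta$ does not extend to a good signing. Apply Theorem~\ref{th:ext}(a) to the core. We obtain core vectors $F=[f_1,\ldots,f_{d-1}]$ and a word $E$ on all the other core vectors with $\norm E<\delta$. Applying \eqref{eq:noslack} to $Fs\pm E$ gives $\norm{Fs}^2>L-2\delta^2$ for all sign vectors $s$. Averaging with $s_is_l$ fixed gives $|\ip{f_i}{f_l}|<\delta^2$ for $i\ne l$. The Gram--Schmidt process now gives orthonormal $e_i$ with $\norm{f_i-e_i}\le C\delta^2$. This proves (i), and (iii) for the $f_i$. Let $t$ be a unit normal to the $e_i$.

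Take $\ell_1$ norms in this basis. For $\norm Y\le4$ we have
\begin{equation}\label{eq:gain}
 \min_s\norm{Fs+Y}^2=L+\norm Y^2-2\norm{PY}_1+O(\delta^2).
\end{equation}
The choice $Y=E+T$ proves (iv). Now let $Y$ be a word on the core outside $F$, possibly together with one tail pair, with $\norm Y\le4$. Then \eqref{eq:noslack} and \eqref{eq:gain} give
\begin{equation}\label{eq:l1}
 2\norm{PY}_1\le\norm Y^2+C\delta^2 .
\end{equation}
The words $E$ and $E+w_j$ have norm at most $2\delta$, so their projections have norm $O(\delta^2)$. This proves (ii).

Every $v\in V$ outside $F$ occurs in one of these words $Y$, say with positive sign. Write $\theta=|\ip vt|$, so that $|\ip Yv|\le C\delta^2+2\delta\theta$. Applying \eqref{eq:l1} to the word $Y-2v$ gives $\norm{Pv}_1\le1+\zeta$ with $\zeta=C(\theta^2+\delta^2)$. Let $\mu\le1$ be the largest absolute coordinate of $Pv$. Then $1-\theta^2\le\mu(1+\zeta)$, so $\mu\ge1-\theta^2-\zeta$. The $\ell_1$ distance from $Pv$ to the corresponding $\pm e_i$ is at most $(1-\mu)+(1+\zeta-\mu)\le2\theta^2+3\zeta$. This proves (iii).
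\end{proof}

We record two consequences. By (iii), every $v\in V$ satisfies
\begin{equation}\label{eq:cusp}
 \min_i\dist(v,e_i)\le C\bigl(|\ip vt|+\delta^2\bigr).
\end{equation}
Put $\theta_j=|\ip{u_j}t|$. Since $\ip{u_j}{w_j}=\rho_j^2/2$ and $|\ip{w_j}t|\ge\rho_j-\norm{Pw_j}$, we have
\begin{equation}\label{eq:theta}
 \rho_j\theta_j\le\tfrac12\rho_j^2+2\norm{Pw_j}.
\end{equation}

The next lemma is what avoids a polynomial loss in Theorem~\ref{th:main}.

\begin{lemma}[The scale of the tail]\label{lem:scale}
For a suitable $C_2$, the radius $C_2\rho$ is adequate.
\end{lemma}
\begin{proof}
Suppose first that $\rho\ge n^{-2}$. Take the tail, with or without one of its pairs, and give $u_j,u_j'$ independent fair signs $\varepsilon_j,\varepsilon_j'$. The sum is
\[
 \sum_j(\varepsilon_j+\varepsilon_j')\frac{u_j+u_j'}2+\sum_j(\varepsilon_j-\varepsilon_j')\frac{w_j}2 .
\]
The first term is distributed as the difference of two independent copies of a random vector of norm at most $n$. The ball of radius $n$ can be partitioned into at most $(Cn/\rho)^d$ sets of diameter at most $\rho$. By Cauchy--Schwarz, the first term has norm at most $\rho$ with probability at least $c(\rho/n)^d$. Given all the values $\varepsilon_j+\varepsilon_j'$, the second term is a random signed sum of some of the $w_j$. By \eqref{eq:beck} it has norm at most $\sqrt d\,\rho$ with probability at least $cn^{-d/2}$. So at least $cn^{-4d}4^{J-k_1}\ge2^J$ signings have norm at most $(1+\sqrt d)\rho$, as required.

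Now suppose $\rho<n^{-2}$. Put $\sigma^2=\sum_{j\ge k}\rho_j^2$ and $\delta=2\sigma\le2n^{-3/2}$. Let $T=\sum_{j\ge k}\pm w_j$ with independent fair signs. Markov's inequality, for $T$ and for $T$ with one term deleted, shows that $\delta$ is adequate. It remains to prove that $\sigma\le C\rho$.

Apply Lemma~\ref{lem:normal}. Suppose that $\sum_{j\ge k}\ip{w_j}{e_i}^2\ge4C_1^2\delta^4$ for some $i$. By the Paley--Zygmund inequality, $|\ip T{e_i}|\ge C_1\delta^2$ with probability at least $3/16$. On the other hand, $\norm T>2\delta$ with probability at most $1/16$. Then (iv) gives at least $2^{J-k_1}/8$ good signings, contrary to \eqref{eq:few}. Hence $\sum_{j\ge k}\norm{Pw_j}^2\le C\delta^4$, and \eqref{eq:theta} gives
\[
 \sum_{j\ge k}\rho_j^2\theta_j^2\le C\delta^4 .
\]

We split $\sigma^2$ into three parts. For a large $C_3$, the pairs with $\theta_j>C_3\delta$ contribute at most $\sigma^2/4$. For every other pair, (iii) places $u_j$ or $-u_j$ within $C_4\delta^2$ of one of the $d-1$ segments $e_i+[-C_3\delta,C_3\delta]\,t$. The pairs with $\rho_j\le4C_4\delta^2$ contribute at most $Cn\delta^4\le\sigma^2/4$. Among the remaining pairs, consider those with $s/2<\rho_j\le s$, where $s=2^{-l}\rho$ and $l\ge0$. Any two of their vectors $u_j$ are more than $\max(s/2,4C_4\delta^2)$ apart. So the corresponding points of the segments are more than $s/4$ apart. There are thus at most $C\delta/s$ such pairs, and they contribute at most $C\delta s$. Summing over $l$ gives $\sigma^2/2\le C\delta\rho$, so $\sigma\le C\rho$.
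\end{proof}

\section{Growth of a cluster}\label{sec:growth}
We keep the assumption \eqref{eq:few}. It imposes three conditions on the pairs, and we show that they are incompatible.

\begin{lemma}[Three conditions]\label{lem:three}
There is an integer $M$ such that the following hold for $k_0<k\le k_1$.
\begin{enumerate}
\item[\textup{(P1)}] $\rho_{k+M}\le\rho_k/2$.
\item[\textup{(P2)}] Some member of $V_{k-1}$ is within $M\rho_k$ of $u_k$.
\item[\textup{(P3)}] If $\rho_k\le\ell\le1/10$ and $v\in V_{k-1}$ is within $\ell$ of $u_k$, then another member of $V_k$ is within $M\sqrt{\ell\rho_k}$ of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:normal} with $\delta=C_2\rho$, which is small because $k_0$ is large. If $j\ge k$ and $\rho_j>\rho/2$, then (ii) and \eqref{eq:theta} give $\theta_j\le C\rho$. By \eqref{eq:cusp}, $u_j$ is within $C\rho$ of some $e_i$. These vectors $u_j$ are more than $\rho/2$ apart, so their number is bounded. This gives (P1). The case $j=k$ and (i) give (P2).

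For (P3), put $\mu=\dist(v,u_k)$ and fix a large constant $C_5$. If $\mu\le C_5\rho$, then $u_k$ is the required member. Suppose $\mu>C_5\rho$, and let $e_i$ be within $C\rho$ of $u_k$. Then $\mu/2\le\dist(v,e_i)\le2\mu\le1/5$, so $e_i$ attains the minimum in \eqref{eq:cusp}. Therefore
\begin{equation}\label{eq:host}
 c\mu\le|\ip vt|\le2\mu .
\end{equation}
Suppose all other members of the core are farther than $M\sqrt{\ell\rho}$ from $v$. Take any signing of the pairs $j>k$ whose sum $T'$ has norm at most $\delta$. We show that it extends to a good signing. Since $\delta$ is adequate, this contradicts \eqref{eq:few}.

By (ii), $|\ip{w_k}t|\ge\rho/2$. Choose the sign in $T=T'\pm w_k$ so that $|\ip Tt|\ge\rho/2$. We have $\norm T\le2\delta$. By (iv) we may assume $\norm{PT}<C_1\delta^2$. Then $\ip vT=\ip vt\ip Tt+O(\rho^2)$. As $C_5$ is large, \eqref{eq:host} gives
\[
 \norm T^2\le2|\ip vT|\le C\mu\rho .
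\]
So one of the two vectors $y=v\pm T$ satisfies $0\le1-\norm y^2\le C\ell\rho$. For large $M$, its distance from every other member of the core is at least $\frac12M\sqrt{\ell\rho}$. Enlarging $M$ again, we may apply Theorem~\ref{th:ext}(b) to the core with $v$ replaced by $y$. Expanding $y$ gives a good signing of $V$. This signing or its negative extends the given one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $d\ge3$. By \eqref{eq:zl} we may assume $n>d$, and it suffices to refute \eqref{eq:few}.

We first find a cluster that spans many scales. Using (P2), attach each pair $k$ with $k_0<k\le k_1$ to a member of $V_{k-1}$ that is within $(M+1)\rho_k$ of both its vectors. Following attachments leads to a root in $V_{k_0}$. Some root $f$ serves at least $(k_1-k_0)/(d-1+2k_0)$ pairs. Let $j$ be the first of these and $j'$ the last. By (P1) we have $\sum_{l=j}^{k_1}\rho_l\le2M\rho_j$. So all these pairs lie within $\ell/4$ of $f$, where
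\[
 \ell=8M(M+1)\rho_j .
\]
We take $k_0$ large enough that $\ell\le1/10$. By (P1) again, $\rho_{j'}/\rho_j$ can be made as small as we wish by the choice of $k_1$.

Define scales by $s_0=\rho_j$ and $s_{i+1}=s_i^2/(100M^2\ell)$. Then $s_{i+1}\le s_i/2$ and $M\sqrt{\ell s_{i+1}}=s_i/10$. The ratio $s_0/s_i$ depends only on $M$ and $i$, and $\log_2(s_0/s_i)\le C2^i$. Let $\mathcal X_i$ be the set of pairs with index in $[j,k_1]$ and length at least $s_i$ whose two vectors lie within
\[
 \ell_i=\frac\ell4+\frac15\sum_{h<i}s_h\le\frac\ell2
\]
of $f$. The set $\mathcal X_0$ contains pair $j$, and $\mathcal X_i\subseteq\mathcal X_{i+1}$. By (P1),
\begin{equation}\label{eq:upper}
 |\mathcal X_i|\le M\bigl(1+\log_2(s_0/s_i)\bigr)\le C2^i .
\end{equation}

We claim that
\begin{equation}\label{eq:triple}
 |\mathcal X_{i+1}|\ge3|\mathcal X_i|-1\qquad\text{whenever }\rho_{j'}<s_{i+1}.
\end{equation}
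Let $k$ be the least index with $\rho_k<s_{i+1}$ and $\dist(u_k,f)\le\ell/2$. Then $j<k\le j'$. Let $v$ be one of the $2|\mathcal X_i|$ vectors in the pairs of $\mathcal X_i$. Its pair is longer than pair $k$, so $v\in V_{k-1}$. Also $\dist(v,u_k)\le\ell$. By (P3), another member $v'$ of $V_k$ satisfies $\dist(v,v')<s_i/10$.

Let $l\le k$ be least such that $V_l$ contains $v$ and $v'$. Then $\rho_l\le\dist(v,v')<s_i/10$. So pair $l$ is not the pair of $v$, and it must contain $v'$. It lies within $s_i/5$ of $v$, and hence within $\ell_{i+1}$ of $f$. It is too short to belong to $\mathcal X_i$. The vectors $v$ are at least $s_i$ apart, so different vectors give different pairs $l$. By the choice of $k$, each such pair with $l<k$ has length at least $s_{i+1}$ and so belongs to $\mathcal X_{i+1}$. At most one of the pairs has $l=k$. This proves \eqref{eq:triple}.

Choose $i_0$, depending only on $d$, so that $3^{i_0}/2$ exceeds the right side of \eqref{eq:upper} at $i=i_0$. Choose $k_1$ so that $\rho_{j'}<s_{i_0}$. Then \eqref{eq:triple} gives $|\mathcal X_{i_0}|\ge(3^{i_0}+1)/2$, a contradiction.

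For $d=2$, regard the odd family as lying in $\R^3$ and append a unit vector orthogonal to its plane. This adds one to every squared norm and doubles the number of good signings, so the case $d=3$ applies.
\end{proof}

\section{Above the critical radius}\label{sec:above}
The pairing estimate of \cite{hjns} requires the sum of the squared lengths of the pairs to be small. In higher dimensions this cannot always be arranged, so we prove an estimate that needs only each pair to be short. The test function is of the kind used for sphere packings \cite{ce}, and the sum of squared sines is as in Hal\'asz \cite{halasz}.

\begin{lemma}[Short pairs]\label{lem:fourier}
For every $d$ and $\delta>0$ there are $\eta,c>0$ with the following property. Suppose $2m\ge2$ unit vectors in $\R^d$ form pairs $u_j,u_j'$ with $\norm{u_j-u_j'}\le\eta$. Then their random signed sum $T$ satisfies $\Pr(\norm T\le\delta)\ge cm^{-d/2}$.
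\end{lemma}
\begin{proof}
Constants here depend on $d$ and $\delta$. The function
\[
 \varphi(x)=(1-\norm x^2/\delta^2)\,e^{-d\norm x^2/\delta^2}
\]
is at most the indicator of the ball of radius $\delta$. Its Fourier transform is a positive multiple of $(2d^2+\delta^2\norm\xi^2)e^{-\delta^2\norm\xi^2/(4d)}$. With $\psi>0$ a suitable multiple of this function,
\[
 \Pr(\norm T\le\delta)\ge\E\varphi(T)=\int\psi(\xi)\chi(\xi)\,d\xi,\qquad\chi(\xi)=\prod_v\cos\ip\xi v ,
\]
where $v$ runs over all $2m$ vectors. Put
\[
 q(\xi)^2=\sum_v\sin^2\ip\xi v,\qquad G(\xi)=\sum_v\ip\xi v^2,\qquad I=\int_{\norm\xi\le1}e^{-G(\xi)}\,d\xi .
\]
On the unit ball we have $\chi\ge e^{-G}$ and $q^2\ge G/2$. So the unit ball contributes at least $cI$ to the integral.

If $\chi(\xi)<0$, the two cosines of some pair have opposite signs. They differ by at most $\eta\norm\xi$, so both have modulus at most $\eta\norm\xi$. Using $|\cos s|\le e^{-(\sin^2s)/2}$ for the other factors, we get
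\[
 \chi(\xi)\ge-3\eta^2\norm\xi^2e^{-q(\xi)^2/2}\qquad\text{for all }\xi .
\]
Tile $\R^d$ by closed cubes of diameter one. If $\xi_0$ minimizes $q$ on such a cube $Q$, then $q(\xi-\xi_0)\le q(\xi)+q(\xi_0)\le2q(\xi)$ on $Q$. Hence
\[
 \int_Qe^{-q^2/2}\le\int_{\norm\xi\le1}e^{-q^2/8}\le\int_{\norm\xi\le1}e^{-G/16}\le4^dI ,
\]
where the last step rescales $\xi$ by four. The suprema of $\psi(\xi)\norm\xi^2$ over the cubes have a finite sum. Thus $\E\varphi(T)\ge(c-C\eta^2)I$. Choose $\eta$ small. Since $G(\xi)\le2m\norm\xi^2$, we have $I\ge cm^{-d/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:above}]
Apply Lemma~\ref{lem:fourier} with $\delta=\lambda-\sqrt{d-1}$. Form closest pairs as at the start of Section~\ref{sec:pairs}, and choose $k=k(d,\lambda)$ so large that $\rho_k\le\eta$ for every family. If $n\le d-1+2k$, the claim follows from \eqref{eq:zl}. Otherwise \eqref{eq:zl} shows that the random signed sum of $V_k$ has norm at most $\sqrt{d-1}$ with probability at least $2^{-(d-1+2k)}$. Independently, the sum of the remaining pairs has norm at most $\delta$ with probability at least $cn^{-d/2}$. When both events occur, the whole sum has norm at most $\lambda$.
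\end{proof}

\end{document}
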